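\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[An integral scalar curvature gap]{An Integral Scalar Curvature Gap for
Shrinking Gradient Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E20; Secondary 53C21.}
\keywords{Ricci soliton, scalar curvature, integral pinching, diameter, rigidity.}

\begin{abstract}
Let $(M^n,g,f)$ be a complete soliton with $\Ric+\nabla^2f=\frac12g$.
If its scalar curvature $R$ is constant, then $M$ is compact and
$R=\frac n2$, or $M$ is noncompact and $R\le\frac{n-1}2$. We show that a gap of
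this kind holds on average for every shrinker. If the $e^{-f}$-weighted mean of
$R$ exceeds $\frac n2-\frac14$, then $M$ is compact, its diameter is
$O(\sqrt n)$, and $|R-\frac n2|$ is controlled pointwise by that mean. The
threshold is independent of the dimension, and no bound on curvature or entropy is
assumed. We also extend the rigidity theorem for $R=1$ to an inequality: a
shrinker with $|\Ric|^2\le\frac12$ is diffeomorphic to $\mathbb R^n$ or isometric
to a finite quotient of $\mathbb S^2(\sqrt2)\times\mathbb R^{n-2}$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{shrinking gradient Ricci soliton}, or \emph{shrinker}, is a Riemannian
manifold $(M^n,g)$ with a smooth function $f$ such that
\begin{equation}\label{soliton}
\Ric+\nabla^2f=\frac12g.
\end{equation}
Shrinkers generate self-similar Ricci flows and model finite-time singularities.
All shrinkers in this paper are complete and connected, and $n\ge2$.

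\smallskip

The simplest examples are the finite quotients of $N^k\times\mathbb R^{n-k}$, with
$N$ a compact Einstein manifold. Following Petersen--Wylie \cite{PW}, they are
called rigid. They satisfy $R=\frac k2$ and $|\Ric|^2=\frac k4$. H.-D. Cao
conjectured that all shrinkers with constant scalar curvature are rigid.
Fern\'andez-L\'opez and Garc\'\i a-R\'\i o \cite{FR} proved that such a constant
must be $\frac k2$ for an integer $0\le k\le n$. Cheng and Zhou \cite{ChengZhou}
proved the conjecture in dimension four, and Li, Ou, Qu and Wu \cite{LOQW1,LOQW2}
proved it in dimension five. Hor\'acio \cite{Horacio}, using the theorem of
\cite{LLOQWZ} on totally geodesic focal sets, treated $R=1$ and $R=\frac32$ in all
dimensions.

\smallskip

Constant scalar curvature is a very restrictive hypothesis, and one would like to
know which parts of this picture hold for arbitrary shrinkers. Consider the gap
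between the compact value $\frac n2$ and the largest noncompact value
$\frac{n-1}2$. Ou and Wu \cite{OuWu} recently proved that a noncompact shrinker
with $R\ge\frac{n-1}2$ at every point is a finite quotient of an Einstein
cylinder. We study the mean of $R$ instead. Put
\begin{equation}\label{deficit}
d\mu=\frac{e^{-f}\,dV}{\int_Me^{-f}\,dV},\qquad
\eps=\frac n2-\int_MR\,d\mu .
\end{equation}
By Lemma~\ref{lem:integrals} below, $\eps=2\int_M|\Ric-\frac12g|^2d\mu$. Thus
$\eps\ge0$, and $\eps=\frac{n-k}2$ on the rigid examples. The measure $\mu$ has
Gaussian decay, so on its face a bound on $\eps$ says almost nothing about the
geometry far from the minimum of $f$. Our main result shows that it controls the
whole manifold.

\begin{theorem}\label{main}
Let $(M^n,g,f)$ be a shrinker satisfying \eqref{soliton} and
\[
\int_MR\,d\mu>\frac n2-\frac14 .
\]
Then $M$ is compact. Moreover, with $\kappa=1-2\sqrt\eps\in(0,1]$,
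\begin{equation}\label{main-estimates}
\diam(M,g)\le152\,\kappa^{-3/2}\sqrt n,\qquad
\operatorname{osc}_Mf+\sup_M\Bigl|R-\frac n2\Bigr|
\le C\kappa^{-3}n\sqrt\eps,
\end{equation}
where $C$ is a numerical constant.
\end{theorem}

The round sphere has diameter $\pi\sqrt{2(n-1)}$, so the order $\sqrt n$ is
optimal. Theorem~\ref{main} is a Myers theorem under an $L^2$ hypothesis, with the
same exponent and threshold in every dimension. For noncompact solitons it reads
as follows.

\begin{corollary}\label{gap}
Every noncompact shrinker satisfies
\[
\int_MR\,d\mu\le\frac n2-\frac14,\qquad
\int_M\Bigl|\Ric-\frac12g\Bigr|^2d\mu\ge\frac18 .
\]
\end{corollary}

Our second result concerns the bottom of the list of constant values. It
replaces the equation $R=1$ of \cite{LOQW2}, which implies $|\Ric|^2=\frac12$, by
an inequality.

\begin{theorem}\label{norm}
Let $(M^n,g,f)$ be a shrinker satisfying \eqref{soliton} and
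$|\Ric|^2\le\frac12$. Then $M$ is diffeomorphic to $\mathbb R^n$, or $(M,g)$ is
isometric to a finite quotient of
\[
\mathbb S^2(\sqrt2)\times\mathbb R^{n-2}.
\]
\end{theorem}

Thus $\frac12$ is the least value of $\sup_M|\Ric|^2$ among shrinkers not
diffeomorphic to $\mathbb R^n$. For comparison, Munteanu and M.-T. Wang \cite{MW}
proved that $|\Ric|\le\frac1{100n}$ forces a shrinker to be flat.

\begin{remark}
These results do not settle any new case of Cao's conjecture. The cylinders
$N^{n-1}\times\mathbb R$ show that the constant $\frac14$ in Theorem~\ref{main}
cannot be raised above $\frac12$. We have not determined its optimal value, and in
particular Theorem~\ref{main} does not contain the pointwise theorem of
\cite{OuWu}. In Theorem~\ref{norm} we do not assert that the metric on
$\mathbb R^n$ is flat.
\end{remark}

Theorem~\ref{main} comes from comparing two growth rates for $|\nabla f|$. In
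Section~\ref{section:levels}, the Gaussian isoperimetric inequality bounds the
distribution of $|\nabla f|$ in terms of $\eps$ alone. This is a rearrangement
argument of the type introduced by Talenti \cite{Talenti} and Chiti \cite{Chiti};
see \cite{BCF} for a version in Gauss space. In Section~\ref{section:compact}, the
heat semigroup turns this bound into a pointwise estimate of slope $\sqrt\eps$.
The second variation of length requires slope $\frac12$ along long minimizing
geodesics, which gives the diameter bound. Section~\ref{section:norm} proves
Theorem~\ref{norm}. That proof is short: it adapts the critical point argument
used in \cite{OuWu} for $|\Ric|^2\le\frac{n-1}4$, and takes the equality case from
\cite{Horacio}.

\section{Preliminaries}\label{section:prelim}

Write $\Delta_f=\Delta-\langle\nabla f,\nabla\cdot\rangle$. After a constant is
added to $f$, the usual identities \cite{CaoZhou,PW} are
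\begin{align}
R+|\nabla f|^2&=f,\label{hamilton}\\
\Delta_ff&=\frac n2-f,\label{eigen}\\
\Delta_f|\nabla f|^2&=2|\nabla^2f|^2-|\nabla f|^2,\label{bochner}\\
\Delta_fR&=R-2|\Ric|^2.\label{scalar}
\end{align}
Here \eqref{bochner} is the weighted Bochner formula applied to \eqref{eigen}.
Chen \cite{Chen} proved that $R\ge0$. Hence
\begin{equation}\label{lipschitz}
w:=|\nabla f|\le\sqrt f,
\end{equation}
and $\sqrt f$ is $\frac12$-Lipschitz. By Cao--Zhou \cite{CaoZhou}, if $M$ is
noncompact then $f$ is asymptotic to one quarter of the squared distance from a
fixed point, and the volume growth is at most Euclidean. So $f$ is proper, $\mu$ is
well defined, and functions of polynomial growth are $\mu$-integrable.

We need two consequences of the lower bound $\Ric+\nabla^2f\ge\frac12g$. Set
\[
\varphi(z)=\frac{e^{-z^2/2}}{\sqrt{2\pi}},\qquad
\Psi(z)=\int_z^\infty\varphi .
\]
Let $\mu_{n-1}$ be hypersurface area weighted by the density of $\mu$, and let
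$P_t=e^{t\Delta_f}$. This is a symmetric Markov semigroup on $L^2(\mu)$.

\begin{theorem}[Bakry--Ledoux \cite{BL}]\label{isoperimetric}
If $\Omega\subset M$ is an open set with smooth boundary and
$\mu(\Omega)=\Psi(z)$, then $\mu_{n-1}(\partial\Omega)\ge\varphi(z)/\sqrt2$.
\end{theorem}

\begin{theorem}[Log-Harnack inequality; F.-Y. Wang \cite{Wang}]\label{harnack}
For every bounded measurable function $h$, all $x,y\in M$ and $t>0$,
\[
P_th(x)\le\log P_t(e^h)(y)+\frac{d(x,y)^2}{4(e^t-1)}.
\]
\end{theorem}

The next two results are used only in Section~\ref{section:norm}.

\begin{theorem}[Wylie \cite{Wylie}]\label{wylie}
Every shrinker has finite fundamental group.
\end{theorem}

\begin{theorem}[Hor\'acio \cite{Horacio}, using \cite{LLOQWZ}]\label{constant}
If a shrinker has $R\equiv\frac k2$ with $k\in\{2,3\}$, then it is a finite
quotient of $\mathbb S^k(\sqrt{2(k-1)})\times\mathbb R^{n-k}$.
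\end{theorem}

We now relate $\eps$ to the function $w$.

\begin{lemma}\label{lem:integrals}
One has
\begin{equation}\label{integrals}
\int_Mf\,d\mu=\frac n2,\qquad
\eps=\int_Mw^2\,d\mu=2\int_M|\nabla^2f|^2\,d\mu .
\end{equation}
Moreover, $w\in W^{1,2}(\mu)$, and every nonnegative $\eta\in W^{1,2}(\mu)$
satisfies
\begin{equation}\label{subsolution}
\int_M\langle\nabla w,\nabla\eta\rangle\,d\mu\le\frac12\int_Mw\eta\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Choose compactly supported cutoffs $\chi_j\uparrow1$ with
$|\nabla\chi_j|\le1/j$. Testing \eqref{eigen} against $\chi_j$ gives the first
identity. Then \eqref{hamilton} gives $\eps=\int w^2d\mu$. By \eqref{bochner},
\[
2\int\chi_j^2|\nabla^2f|^2d\mu
=\int\chi_j^2w^2d\mu-2\int\chi_j\langle\nabla\chi_j,\nabla w^2\rangle\,d\mu .
\]
Since $|\nabla w^2|\le2w|\nabla^2f|$, the last term is at most
$4j^{-1}\sqrt\eps\,\|\chi_j\nabla^2f\|_{L^2(\mu)}$ in absolute value. Thus
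$\nabla^2f\in L^2(\mu)$, and \eqref{integrals} follows as $j\to\infty$. The
function $w$ is locally Lipschitz and $|\nabla w|\le|\nabla^2f|$, so
$w\in W^{1,2}(\mu)$.

For $a>0$ put $w_a=(w^2+a)^{1/2}$. Equation \eqref{bochner} gives
\[
\Delta_fw_a=\frac{|\nabla^2f|^2-|\nabla w_a|^2-\frac12w^2}{w_a}\ge-\frac w2 .
\]
Integrate against a nonnegative compactly supported Lipschitz function and let
$a\downarrow0$. This proves \eqref{subsolution} for such functions. By
completeness, they are dense among the nonnegative elements of $W^{1,2}(\mu)$.
\end{proof}

Fix a minimum point $p$ of $f$. By \eqref{integrals}, $f(p)\le\frac n2$. The next
lemma is the second variation argument of \cite{CaoZhou,HM}, with the cutoff taken
at scale $\sqrt n$.

\begin{lemma}\label{lem:variation}
Let $\gamma:[0,L]\to M$ be a unit-speed minimizing geodesic with $\gamma(0)=p$
and $L\ge2\sqrt n$. Then
\begin{equation}\label{lower-slope}
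\frac L2\le4\sqrt n+\max_{[L-\sqrt n,\,L]}w\circ\gamma .
\end{equation}
Consequently, for every $x\in M$,
\begin{equation}\label{rho}
\rho(x):=\Bigl(\int_Md(x,y)^2\,d\mu(y)\Bigr)^{1/2}\le d(p,x)+11\sqrt n .
\end{equation}
\end{lemma}

\begin{proof}
Put $s=\sqrt n$ and $\zeta(t)=\min\{t/s,\,1,\,(L-t)/s\}$. Since $\gamma$ is
minimizing,
\[
\int_0^L\zeta^2\,\Ric(\gamma',\gamma')\,dt\le(n-1)\int_0^L(\zeta')^2dt\le2s .
\]
Substitute $\Ric(\gamma',\gamma')=\frac12-(f\circ\gamma)''$ and integrate by parts.
As $\int_0^L\zeta^2=L-\frac43s$, we obtain
\[
\frac L2\le\frac83s-\int_0^L(\zeta^2)'(f\circ\gamma)'\,dt
\le\frac83s+\max_{[0,s]}w\circ\gamma+\max_{[L-s,L]}w\circ\gamma .
\]
By \eqref{lipschitz}, the first maximum is at most
$\sqrt{f(p)}+\frac s2\le(\frac1{\sqrt2}+\frac12)s$. This proves
\eqref{lower-slope}.

The second maximum is at most $\sqrt{f(\gamma(L))}+\frac s2$. Hence
\[
d(p,y)\le2\sqrt{f(y)}+9\sqrt n
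\]
for all $y$, the case $d(p,y)<2\sqrt n$ being trivial. Taking $L^2(\mu)$ norms
gives $\rho(p)\le\sqrt{2n}+9\sqrt n$. The triangle inequality now gives
\eqref{rho}.
\end{proof}

\section{The level sets of $|\nabla f|$}\label{section:levels}

In this section we show that $w$ has Gaussian tails, with constants that depend
only on $\eps$.

\begin{theorem}\label{laplace}
On every shrinker, for all $\theta>0$,
\begin{equation}\label{mgf}
\log\int_Me^{\theta w}\,d\mu\le\eps\theta^2+3\sqrt{2\eps}\,\theta .
\end{equation}
\end{theorem}

\subsection{The Gaussian rearrangement}
Define
\[
v(z)=\inf\{t\ge0:\mu(w>t)\le\Psi(z)\},\qquad z\in\mathbb R .
\]
This function is nonnegative and nondecreasing. Its distribution under
$\varphi\,dz$ is that of $w$ under $\mu$. In particular,
$\int_{\mathbb R}v^2\varphi=\eps$. Put
\[
A(z)=\int_z^\infty v\varphi,\qquad Y(z)=\frac{A(z)}{\varphi(z)} .
\]

\begin{lemma}\label{lem:ode}
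The function $v$ is locally Lipschitz, and $v'\le Y$ almost everywhere.
\end{lemma}

\begin{proof}
Let $z_1<z_2$, and suppose that $s=v(z_1)$ is less than $t=v(z_2)$. Put
$U=\{s<w<t\}$. Since $v$ is nondecreasing,
\begin{equation}\label{slab}
\mu(U)\le\int_{z_1}^{z_2}\varphi,\qquad \int_{\{w>s\}}w\,d\mu\le A(z_1).
\end{equation}
Apply \eqref{subsolution} with $\eta=\min\{(w-s)_+,t-s\}$. We get
\begin{equation}\label{energy}
\int_U|\nabla w|^2d\mu\le\frac12(t-s)A(z_1).
\end{equation}

For $r\in(s,t)$, the set $\{v>r\}$ contains $[z_2,\infty)$ and is contained in
$(z_1,\infty)$. Thus $\mu(w>r)=\Psi(z)$ for some $z\in[z_1,z_2]$. The function $w$
is smooth on $U$, so almost every such $r$ is a regular value. The coarea formula
and Theorem~\ref{isoperimetric} give
\begin{equation}\label{coarea}
\int_U|\nabla w|\,d\mu=\int_s^t\mu_{n-1}(\{w=r\})\,dr
\ge\frac{t-s}{\sqrt2}\min_{[z_1,z_2]}\varphi .
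\end{equation}
Combining \eqref{slab}--\eqref{coarea} by the Cauchy--Schwarz inequality, we find
\[
v(z_2)-v(z_1)\le
\frac{A(z_1)}{(\min_{[z_1,z_2]}\varphi)^2}\int_{z_1}^{z_2}\varphi .
\]
This also holds when $v(z_1)=v(z_2)$, and it implies both assertions.
\end{proof}

The constant $\frac12$ in \eqref{subsolution} equals the lower bound for
$\Ric+\nabla^2f$. Because of this, the differential inequality for $v$ can be
integrated.

\begin{lemma}\label{lem:monotone}
The function $Y$ is nonincreasing, and
\begin{equation}\label{mean}
\int_0^\infty Y\varphi\le\sqrt{\eps/2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $B=\varphi Y'=zA-v\varphi$. This function is locally Lipschitz. Using
$A'=-v\varphi$ and $\varphi'=-z\varphi$, we get
\[
B'=A-v'\varphi\ge0
\]
almost everywhere, by Lemma~\ref{lem:ode}. For $z>0$,
\[
B(z)\le zA(z)\le z\sqrt{\eps\Psi(z)},
\]
and the right side tends to zero as $z\to\infty$. A nondecreasing function with
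this property is nonpositive. Hence $Y'\le0$.

By Fubini's theorem and the Cauchy--Schwarz inequality,
\[
\int_0^\infty Y\varphi=\int_0^\infty A=\int_0^\infty zv\varphi
\le\sqrt\eps\,\Bigl(\int_0^\infty z^2\varphi\Bigr)^{1/2}=\sqrt{\eps/2}. \qedhere
\]
\end{proof}

\subsection{Exponential integrability}

\begin{proof}[Proof of Theorem~\ref{laplace}]
Let $z>0$. Both $Y$ and $\varphi$ are nonincreasing on $[0,z]$. Chebyshev's
integral inequality and \eqref{mean} give
\[
\int_0^zY\le\frac{z\int_0^zY\varphi}{\int_0^z\varphi}
\le\sqrt{2\eps}\,\frac z{1-2\Psi(z)} .
\]
Put $c=\sqrt{\pi/2}$. The function $\log(2\Psi)$ is concave, vanishes at $0$, and
has derivative $-1/c$ there. Therefore $2\Psi(z)\le e^{-z/c}\le c/(z+c)$, and so
\[
\frac z{1-2\Psi(z)}\le z+c .
\]
Also $\frac12v(0)^2\le\int_0^\infty v^2\varphi\le\eps$. By Lemma~\ref{lem:ode} and
the monotonicity of $v$,
\[
v(z)\le\sqrt{2\eps}\,(z_++1+c)\qquad\text{for all }z\in\mathbb R .
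\]

Set $\beta=\sqrt{2\eps}\,\theta$. Since
$\Psi(-\beta)\le\frac12+\beta/\sqrt{2\pi}$,
\[
\int_{\mathbb R}e^{\beta z_+}\varphi\,dz=\frac12+e^{\beta^2/2}\Psi(-\beta)
\le e^{\beta^2/2}\Bigl(1+\frac\beta{\sqrt{2\pi}}\Bigr).
\]
It follows that
\[
\log\int_Me^{\theta w}d\mu=\log\int_{\mathbb R}e^{\theta v}\varphi\,dz
\le\frac{\beta^2}2+\Bigl(1+c+\frac1{\sqrt{2\pi}}\Bigr)\beta .
\]
The coefficient of $\beta$ is less than $3$. This proves \eqref{mgf}.
\end{proof}

\section{The gradient estimate and compactness}\label{section:compact}

We first pass from the distribution of $w$ to its values. The estimate holds
without any restriction on $\eps$.

\begin{proposition}\label{gradient}
On every shrinker, for $x\in M$ and $0<\delta\le1$,
\begin{equation}\label{upper-slope}
|\nabla f|(x)\le\sqrt\eps\,
\Bigl((1+\delta)\,d(p,x)+22\sqrt n+\frac5{\sqrt\delta}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
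Let $\zeta\ge0$ be smooth and compactly supported. Then $P_t\zeta$ is a
nonnegative element of $W^{1,2}(\mu)$, and \eqref{subsolution} gives
\[
\frac d{dt}\int wP_t\zeta\,d\mu
=-\int\langle\nabla w,\nabla P_t\zeta\rangle\,d\mu
\ge-\frac12\int wP_t\zeta\,d\mu .
\]
Integrate in $t$ and use the symmetry of $P_t$. Since $w$ and $P_tw$ are
continuous, we obtain
\begin{equation}\label{submean}
w\le e^{t/2}P_tw\qquad\text{on }M .
\end{equation}

Apply Theorem~\ref{harnack} to $h=\theta\min\{w,j\}$, and integrate in $y$ with
respect to $\mu$. By Jensen's inequality and the invariance of $\mu$,
\[
\int\log P_t(e^h)\,d\mu\le\log\int e^h\,d\mu .
\]
Letting $j\to\infty$ and using Theorem~\ref{laplace}, we find
\[
P_tw(x)\le\eps\theta+3\sqrt{2\eps}+\frac{\rho(x)^2}{4\theta(e^t-1)} .
\]
Take the infimum over $\theta>0$ and insert the result in \eqref{submean}. This
gives
\[
w(x)\le\sqrt\eps\,\Bigl(\frac{\rho(x)}{\sqrt{1-e^{-t}}}+3\sqrt2\,e^{t/2}\Bigr).
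\]
Choose $t$ so that $(1-e^{-t})^{-1/2}=1+\delta$. Then
\[
e^t=\frac{(1+\delta)^2}{\delta(2+\delta)}\le\frac4{3\delta},
\qquad 3\sqrt2\,e^{t/2}\le\frac5{\sqrt\delta}.
\]
Now \eqref{upper-slope} follows from \eqref{rho}.
\end{proof}

When $\eps<\frac14$, the estimates \eqref{lower-slope} and \eqref{upper-slope} are
incompatible on a long geodesic.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\delta=\kappa/2$. Since $\sqrt\eps=(1-\kappa)/2$,
\[
\sqrt\eps\,(1+\delta)\le\frac12-\frac\kappa4 .
\]
Let $x\in M$ and $L=d(p,x)$. If $L\ge2\sqrt n$, apply Lemma~\ref{lem:variation} and
Proposition~\ref{gradient} along a minimizing geodesic from $p$ to $x$. As
$\sqrt\eps<\frac12$, we get
\[
\frac L2\le4\sqrt n+\Bigl(\frac12-\frac\kappa4\Bigr)L+11\sqrt n+\frac4{\sqrt\kappa}.
\]
Hence
\begin{equation}\label{radius}
d(p,x)\le\frac{60\sqrt n}\kappa+\frac{16}{\kappa^{3/2}}
\le76\,\kappa^{-3/2}\sqrt n .
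\end{equation}
This is also true if $L<2\sqrt n$. So the complete manifold $M$ is bounded, hence
compact, and the diameter bound in \eqref{main-estimates} holds.

Substituting \eqref{radius} into \eqref{upper-slope}, with $\delta=1$, gives
\[
\sup_Mw\le179\,\kappa^{-3/2}\sqrt{n\eps}.
\]
Integration along minimizing geodesics from $p$ yields
$\operatorname{osc}_Mf\le76\cdot179\,\kappa^{-3}n\sqrt\eps$. The $\mu$-mean of $f$
is $\frac n2$, so \eqref{hamilton} gives
\[
\Bigl|R-\frac n2\Bigr|\le\operatorname{osc}_Mf+\sup_Mw^2 .
\]
Since $\eps\le\sqrt\eps$, the second estimate in \eqref{main-estimates} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gap}]
By Theorem~\ref{main}, $\eps\ge\frac14$. The two inequalities now follow from
\eqref{deficit}, \eqref{integrals} and \eqref{soliton}.
\end{proof}

\section{Rigidity under a Ricci curvature bound}\label{section:norm}

Each constant value $R=\frac k2$ is the borderline case of a topological
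restriction.

\begin{proposition}\label{handles}
Let $1\le k\le n$ be an integer, and let $(M^n,g,f)$ be a shrinker with
$|\Ric|^2\le\frac k4$. Then $R\equiv\frac k2$, or $M$ is diffeomorphic to the
interior of a compact manifold built from handles of index at most $k-1$.
\end{proposition}

\begin{proof}
The function $h=\frac k2-R$ is bounded, and \eqref{scalar} gives
\[
\Delta_fh=2|\Ric|^2-R\le h .
\]
For $a>0$, the function $h+af$ attains its minimum, because $f$ is proper and
nonnegative. At a minimum point,
\[
0\le\Delta_f(h+af)\le h+a\Bigl(\frac n2-f\Bigr)\le h+af+\frac{an}2 .
\]
Thus $h+af\ge-\frac{an}2$ on $M$. Letting $a\downarrow0$ gives $h\ge0$. By the
strong maximum principle, $h\equiv0$ or $h>0$. Assume from now on that $h>0$.

Let $x$ be a critical point of $f$. Then $f(x)=R(x)<\frac k2$, so the critical set
is compact. Suppose that $\nabla^2f(x)$ has $k$ nonpositive eigenvalues. By
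\eqref{soliton}, $\Ric(x)$ has $k$ eigenvalues that are at least $\frac12$. The
bound $|\Ric|^2\le\frac k4$ forces these to equal $\frac12$ and the others to
vanish. Then $R(x)=\frac k2$, a contradiction.

Therefore $\nabla^2f$ has at least $n-k+1$ positive eigenvalues on the closure of a
relatively compact neighborhood $U$ of the critical set. Perturb $f$ on a compact
subset of $U$ to a Morse function $\widetilde f$. If the perturbation is small in
$C^2$, the same eigenvalue condition holds for $\nabla^2\widetilde f$ on $U$. So
$\widetilde f$ is proper and bounded below, and it has finitely many critical
points, each of index at most $k-1$. Choose $b$ above all its critical values. By
Morse theory, $K=\{\widetilde f\le b\}$ is built from handles of index at most
$k-1$. The gradient flow identifies $M$ with $K$ together with an open collar, so
$M$ is diffeomorphic to the interior of $K$.
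\end{proof}

\begin{proof}[Proof of Theorem~\ref{norm}]
Apply Proposition~\ref{handles} with $k=2$. If $R\equiv1$, then
Theorem~\ref{constant} shows that $M$ is a finite quotient of
$\mathbb S^2(\sqrt2)\times\mathbb R^{n-2}$. Otherwise $M$ is the interior of a
compact connected manifold $K$ built from $0$-handles and $1$-handles. The cores of
these handles form a graph homotopy equivalent to $M$. Its fundamental group is
free, and it is finite by Theorem~\ref{wylie}. So the graph is a tree. Cancelling
each $1$-handle against a $0$-handle, starting from the leaves, shows that $K$ is
diffeomorphic to the standard closed ball. Hence $M$ is diffeomorphic to
$\mathbb R^n$.
\end{proof}

\begin{remark}
The case $k=3$ of Proposition~\ref{handles} and Theorem~\ref{constant} shows that a
shrinker with $n\ge3$ and $|\Ric|^2\le\frac34$ has the homotopy type of a finite
complex of dimension at most two, or is a finite quotient of
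$\mathbb S^3(2)\times\mathbb R^{n-3}$.
\end{remark}

\end{document}
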